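# Couplings of massless vector bosons from perturbative gauge invariance, without power counting and without Lorentz invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all translation invariant local couplings of finitely many massless vector bosons in four dimensions which are perturbatively gauge invariant at first and second order. We assume neither Lorentz invariance nor a bound on the dimension. Up to divergences and coboundaries, such a coupling consists of a Yang-Mills term, an invariant polynomial in the field strengths, and current couplings of dimension five, which we list completely. The list contains Brandt's gauged translations and one new family, in which a photon couples to the energy of exactly half of the modes of a pair of other photons. The infinitely many higher currents of Maxwell theory are all excluded at second order. For the basic member of the new family we give an exactly gauge invariant classical action.

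**PACS.** 11.10 - Field theory, 11.15 - Gauge field theories, 11.30 - Symmetry and conservation laws.

## 1 Introduction

The self-interaction of massless vector bosons is very rigid. Aste and Scharf [1] have shown this in causal perturbation theory [2]. They start from a renormalizable, Lorentz invariant trilinear ansatz and find that gauge invariance at first and second order leaves only the Yang-Mills coupling, up to divergences and coboundaries. Here we solve the same problem for an arbitrary polynomial interaction with constant coefficients, and we obtain necessary and sufficient conditions. The Lie algebra structure survives in this generality. In addition, the fields in the centre of the Lie algebra can couple to certain energy-momentum currents. One family of these couplings appears to be new. Its simplest member involves three photons and reads

$$-A_{3\mu}\Bigl(\Theta_3^{\mu0}+\tfrac14\psi^\dagger\sigma^\mu\psi\Bigr),\qquad \psi=\vec\sigma\cdot\begin{pmatrix}\vec E_1+i\vec B_1\\ \vec E_2+i\vec B_2\end{pmatrix}, \tag{1}$$

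where $\sigma^\mu=(1,\vec\sigma)$ and $\Theta_3$ is the energy-momentum tensor of the third photon.

In the causal approach the renormalizable case has also been treated by Grigore [3], and the effect of trivial couplings at higher orders is the subject of [4]. Without power counting, the strongest results come from classical deformation theory [5]. The first order vertices found there are the Yang-Mills vertex, polynomials in the field strengths, and couplings $A_\mu j^\mu$ to gauge invariant conserved currents [6,7]. In four dimensions Lorentz invariance excludes the last type. Without it there are infinitely many, because Maxwell theory has infinitely many currents, for example the zilch [8]. Brandt [9] constructed complete theories for the currents of space-time symmetries and left the other currents open ([9], footnote 2). We settle this question for couplings with constant coefficients.

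Two further results are related. Duality rotations cannot be gauged [10]. Rotation invariant amplitudes without boost invariance have been subjected to a four-particle test in [11], where for several vector bosons a Yang-Mills colour factor is assumed. That test is not equivalent to our condition: it rejects the mixed-helicity self-coupling of one photon, which occurs in Brandt's model.

Our tools are the descent equations [7] and Weinberg's soft limit [12]. The first order result agrees with the known classical one, and we derive it because we need it for Wick polynomials. The new part is the complete solution at second order.

Section 2 contains the definitions and reduces second order gauge invariance to the vanishing of a cohomology class. In section 3 we show that this is equivalent to a conservation law, which we then solve. The theorem is stated in section 3.5. In section 4 the coupling (1) is completed to all orders as a classical theory.

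## 2 Theoretical Framework

### 2.1 Couplings and Gauge Invariance

The S-matrix is a series in the time-ordered products $T_n$ of a coupling $T_1$ of free fields [2]. We use $N$ vector fields $A_{a\mu}$ in the Feynman gauge and fermionic ghosts $u_a,\tilde u_a$. All satisfy the wave equation, and the metric is $(+,-,-,-)$. The graded commutator with the gauge charge is $d_Q=is$, where

$$sA_{a\mu}=\partial_\mu u_a,\qquad su_a=0,\qquad s\tilde u_a=-\partial_\mu A_a^\mu . \tag{2}$$

Let $\mathcal P$ be the algebra of polynomials with constant coefficients in the fields and their derivatives, modulo the wave equation. We identify its elements with Wick polynomials and omit the colons. On $\mathcal P$ we have $s^2=0$.

By a *coupling* we mean $T_1=igL$, where $L\in\mathcal P$ has ghost number zero, a real ghost-free part, and at least three fields in every monomial. As in [1], gauge invariance at first and second order means

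$$d_QT_1=i\partial_\mu T^\mu_{1/1},\qquad d_QT_2(x,y)=i\partial^x_\mu T^\mu_{2/1}(x,y)+i\partial^y_\mu T^\mu_{2/2}(x,y). \tag{3}$$

The Q-vertex $T^\mu_{1/1}\in\mathcal P$ is again at least trilinear, and $T_{2/l}$ is the time-ordered product with the Q-vertex in position $l$. The second equation has to hold for some normalization. Two normalizations differ by *local terms*, that is, finite sums $\sum\partial^\alpha\delta(x-y)B_\alpha(x)$ with arbitrary $B_\alpha\in\mathcal P$.

We write $H^\gamma_n$ for the cohomology of $s$ on $\mathcal P$ modulo divergences, at ghost number $\gamma$ and degree $n$ in the fields. Couplings which differ by a divergence and a coboundary are called equivalent.

### 2.2 Properties of Massless Momenta

We identify a complex vector $p$ with the matrix $p^0+\vec p\cdot\vec\sigma$. Null vectors are the matrices $\lambda\tilde\lambda^T$, written $p=\lambda\tilde\lambda$. For $q=\mu\tilde\mu$ we have $2p\cdot q=\langle\lambda\mu\rangle[\tilde\lambda\tilde\mu]$, where both brackets are determinants. The real forward cone is given by $\tilde\lambda=\bar\lambda$.

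Put $\mathcal O_n=\mathbb C[p_1,\dots,p_n]/(p_1^2,\dots,p_n^2)$, and let $\mathcal B_n$ be the polynomial ring in $n$ pairs $\lambda_i,\tilde\lambda_i$. Let $P=\sum p_i$, and let $\mathcal V_n$ be its zero set in spinor space. Elements of $\mathcal P$ of degree $n$ are graded symmetric kernels with entries in $\mathcal O_n$. Calculating modulo divergences means calculating modulo $P$. We need three facts.

**(A)** For $n\ge3$ the four components of $P$ form a regular sequence in $\mathcal B_n$ and in $\mathcal O_n$, and $\mathcal B_n/(P)$ is reduced. The variety $\mathcal V_3$ has two components, on which the $\tilde\lambda_i$, respectively the $\lambda_i$, are parallel.

**(B)** For $2\le m\le n-2$, the invariant $(p_1+\dots+p_m)^2$ is not a zero divisor in $\mathcal O_n/(P)$.

**(C)** The Koszul homology $H_j(P;\mathcal B_2)$ vanishes for $j\ge2$. A one-cycle, that is, a vector $J^\mu$ with $P_\mu J^\mu=0$, is a boundary if it vanishes for $p_1=-p_2\neq0$.

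We use the following commutative algebra ([13], sections 1.6 and 2.1). In a graded Cohen-Macaulay ring $R$, such as $\mathcal B_n$ or $\mathcal O_n$, let $r$ homogeneous elements generate an ideal $\mathfrak a$ of codimension $h$. Their Koszul homology vanishes above degree $r-h$. In that degree it equals $\mathrm{Hom}(R/\mathfrak a,R/(y))$, where $y$ is a regular sequence of length $h$ in $\mathfrak a$. If $h=r$, the elements themselves form a regular sequence. A quotient by a regular sequence has no embedded primes, so it is reduced if it is generically reduced.

Now write $P=\Lambda\tilde\Lambda^T$ with $2\times n$ matrices. The parts of $\mathcal V_n$ where $\Lambda$ has rank $2,1,0$ are vector bundles over irreducible varieties. Their dimensions are $4n-4$, $3n-1$ and $2n$. Every component of $\mathcal V_n$ has dimension at least $4n-4$. For $n\ge3$ the codimension is therefore four, with two components for $n=3$ and one for $n\ge4$. At a general point $\Lambda$ or $\tilde\Lambda$ has rank two, so $dP$ is surjective there.

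The zero set of $P$ in momentum space is the image of $\mathcal V_n$ under a map with fibres of dimension at least $n$. Hence it also has codimension four. For $n\ge4$ it is irreducible, and the invariant in (B) does not vanish identically on it. This proves (A) and (B).

For $n=2$ the codimension is three. The only component of that codimension is the closure of $\{p_1=-p_2\ne0\}$; call its prime ideal $\mathfrak p$. Thus $H_j=0$ for $j\geq2$, and $\mathfrak p$ is the only associated prime of $H_1$. So $H_1$ embeds in its localization at $\mathfrak p$. There $dP$ has rank three, and an invertible change of generators turns $P$ into $(y_1,y_2,y_3,0)$, where the $y_i$ generate $\mathfrak p$. The class of a cycle is then its fourth component modulo $\mathfrak p$. This proves (C).

### 2.3 The Anomaly at Second Order

We represent $L$ by an off-shell polynomial and write $\simeq$ for off-shell equality up to a divergence. The free Lagrangian

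$$L_0=\tfrac12A_{a\mu}\Box A_a^\mu+\partial^\mu\tilde u_a\,\partial_\mu u_a \tag{4}$$

satisfies $sL_0\simeq0$. A polynomial is a divergence in $\mathcal P$ if and only if it is $\simeq YL_0$ for some derivation $Y$ commuting with $\partial_\mu$. First order gauge invariance therefore means that

$$sL+s_1L_0\simeq0 \tag{5}$$

for an odd derivation $s_1$ of this kind. We show that the only anomaly is $s_1L$. Compare [14] for tree graphs and [15] for loops in renormalizable theories.

Consider first the terms with $k\ge2$ contractions. Their coefficients are products $w$ of $k$ derivatives of $D^{(+)}$, which is a boundary value of a multiple of $1/x^2$. Hence $w$ is a sum of boundary values of functions $h(x)(x^2)^{-l-m}$, with $h$ harmonic and homogeneous of degree $l$, and $m\ge2$. Such a function is a multiple of $h(\partial)\Box^{m-2}(x^2)^{-2}$. So $w=\pi(\partial)(D^{(+)})^2$ with a polynomial $\pi$. This $\pi$ is unique, because the Fourier transform of $(D^{(+)})^2$ is non-zero on an open cone.

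Fix one even extension $t$ of the time-ordered version of $(D^{(+)})^2$, and time-order by $w\mapsto\pi(\partial)t$. This map is linear and commutes with derivatives. For ordinary products the analogue of (3) holds for each number of contractions separately, as a linear relation among the $w$ and their derivatives. Hence the loop terms satisfy (3). The term without contractions does so trivially.

In the terms with one contraction we use the Feynman propagator of $L_0$ and its derivatives. This prescription commutes with derivatives. It also respects the Leibniz rule for $s$, since the propagator is $s$-invariant. A contraction with a field equation gives a $\delta$-distribution. By (5), equation (3) is therefore violated by a local term, and modulo divergences of local terms this is a non-zero multiple of $\delta(x-y)\,s_1L$. A change of normalization adds $d_Q$ of a local term and divergences of local terms. So (3) can be achieved exactly when $s_1L$ is a coboundary modulo divergences.

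To see how this depends on $L$, let $\langle B,C\rangle$ be the symmetrized momentum space kernel of the one-contraction term, on shell and at total momentum zero. If $B$ and $C$ are at least trilinear, its denominators are the invariants of (B). So it has entries in a localization of $\mathcal O_n/(P)$, $n\ge4$, into which the polynomial kernels embed. It vanishes on divergences, obeys the Leibniz rule, and satisfies $\langle YL_0,C\rangle=iYC$. Thus

$$s\langle L,L\rangle=-2i\,s_1L . \tag{6}$$

In particular $s_1L$ is closed. If $L'\simeq L+sB+YL_0$, then

$$\langle L',L'\rangle-\langle L,L\rangle=\langle sB+YL_0,L+L'\rangle=s\langle B,L+L'\rangle+\text{polynomial}.$$

Applying $s$, we see that the two anomalies differ by a coboundary. We have proved:

**(D)** The class of $s_1L$ in $\bigoplus_{n\ge4}H_n^1$ depends only on the equivalence class of $L$. Second order gauge invariance holds if and only if it vanishes.

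## 3 Implications of Gauge Invariance

### 3.1 First Order Gauge Invariance

We begin with the cohomology of $s$ on $\mathcal P$ itself. For each colour the linear fields form a complex $\mathcal O_1\to\mathcal O_1^4\to\mathcal O_1$, with both maps given by $p_\mu$. The first map is injective. The cokernel of the second is spanned by the undifferentiated $u$.

If $c^\mu p_\mu=p^2h$, then $c^\mu-hp^\mu=c^{\mu\nu}p_\nu$ with antisymmetric $c^{\mu\nu}$. So the middle cohomology is generated by $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$. The Maxwell equations hold in it. There are no further relations, because coboundaries vanish on transverse plane waves. By the Künneth formula the cohomology of $\mathcal P$ is $\mathcal I\otimes\Lambda(u)$. Here $\mathcal I$ is the algebra of polynomials in the $F_a$ and their derivatives modulo the Maxwell equations.

Write $F=F^++F^-$, where $F^\pm$ is the chiral part made of $\vec E\pm i\vec B$. In $\mathcal I$ only the totally symmetrized spinor derivatives of $F^\pm$ remain [16]. They form the subspace $\mathcal M_\pm\subset\mathcal B_1$ with $\deg\lambda-\deg\tilde\lambda=\pm2$.

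Let $C^k_m$ be the cohomology of the exterior derivative $d$ on $k$-forms with coefficients in $\mathcal I$ of degree $m$. It is obtained from $H_{4-k}(P;\mathcal B_m)$ by taking weight spaces, adding colour indices and symmetrizing. By (A) and (C),

$$C^k_m=0\quad(m\ge3,\ k\le3),\qquad C^k_2=0\quad(k\le2).$$

For $m=1$ put $S=\mathbb C[p]$. The three components of $F^\pm$, their four field equations and the divergence identity give a resolution $0\to S\to S^4\to S^3\to\mathcal M_\pm\to0$. It is exact at $S^4$ because $\mathcal M_\pm$ has the Hilbert series $\sum(l+3)(l+1)t^l=(3-4t+t^2)/(1-t)^4$. Hence $C_1^0=C_1^1=0$, and $C_1^2$ has the basis $F_a,*F_a$. We also note that a non-zero form without derivatives of $F$ is never exact.

Now take forms with coefficients in $\mathcal P$, with $dx^\mu$ odd, so that $(s+d)(u_a+A_a)=F_a$. For $n\ge3$, (A) shows that $d$ has cohomology only in form degree four. Taking the four-form part therefore identifies the cohomology of $s+d$ in total degree $\gamma+4$ with $H_n^\gamma$. We compute it from the filtration by form degree. The second page of the spectral sequence is $C\otimes\Lambda(u)$.

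Since $s$ has no cohomology at negative ghost number, a representative $\omega$ of a class in $C$ extends to an $(s+d)$-closed form $\hat\omega$ by terms of higher form degree. Let $\iota_a=\partial/\partial u_a$ be the derivative with respect to the undifferentiated ghost. It anticommutes with $s$ and $d$. For $\chi\in\Lambda(u)$ we have

$$(s+d)\bigl(\chi(u+A)\,\hat\omega\bigr)=F_a\,(\iota_a\chi)(u+A)\,\hat\omega . \tag{7}$$

So the next differential is $\Delta=F_a\iota_a$. In form degrees zero and one only $m=0$ occurs, and $\Delta$ is injective there. All later differentials raise the form degree by at least three and hence vanish. It remains to take the $\Delta$-cohomology of the following terms:

| form degree | $\gamma=0$, $n\ge3$ | $\gamma=1$, $n\ge4$ |
|---|---|---|
| 2 | $u_au_b(f_{abc}{*F_c}+f'_{abc}F_c)$ | $u_au_bu_c(h_{abcd}{*F_d}+h'_{abcd}F_d)$ |
| 3 | $u_aj_a$ | $u_au_bj_{ab}$ |
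| 4 | $I$ | $u_aI_a$ |

Here the $j$ lie in $C^3_2$, and the $I$ lie in $C^4_m$ with $m\ge3$. The last two rows are $\Delta$-closed. They contain no non-zero $\Delta$-exact terms, because those have $m=1$ in form degree three and $m\le2$ in form degree four.

For $\gamma=0$ the first entry is closed exactly when $f$ and $f'$ are totally antisymmetric. The term with $f'$ is then exact. By (7) the surviving classes are represented by $f_{abc}(u+A)_a(u+A)_b\widehat{*F_c}$, $(u+A)_a\hat\jmath_a$ and $I$. So every first order solution is equivalent to one whose ghost-free part is

$$L^{\rm cl}=\tfrac12f_{abc}A_{a\mu}A_{b\nu}F_c^{\nu\mu}+A_{a\mu}j_a^\mu+I . \tag{8}$$

Here $f$ is totally antisymmetric, the $j_a$ are conserved bilinear currents in $\mathcal I$, and $I\in\mathcal I$ is at least trilinear.

For $\gamma=1$, suppose that every $\iota_a$ maps the first entry to a $\Delta$-exact term. Then $h=0$, and $h'_{abcd}$ is antisymmetric in $b,c,d$ as well as in $a,b,c$. So $h'$ is totally antisymmetric, and the entry is itself exact. On the other two rows the $\iota_a$ are clearly jointly injective. A filtered map which is injective on the graded pieces is injective, and we obtain:

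**(E)** A class in $H^1_n$, $n\ge4$, vanishes if and only if all its images under the $\iota_a$ vanish in $H^0_{n-1}$.

### 3.2 Charges and Amplitudes

Let $\mathcal E_a^\nu=\partial_\mu F_a^{\mu\nu}$. After partial integrations we can represent $j_a$ off shell in such a way that

$$\partial_\mu j_a^\mu=\mathcal E_b^\mu X_{ab\mu}, \tag{9}$$

with $X$ linear in $F$ and its derivatives. Put

$$\delta_aA_{b\mu}=f_{abc}A_{c\mu}+X_{ab\mu},\qquad J_a^\mu=j_a^\mu-f_{abc}A_{b\nu}F_c^{\mu\nu}. \tag{10}$$

Then $\partial_\mu J_a^\mu=\mathcal E_b^\mu\,\delta_aA_{b\mu}$, so $\delta_a$ is a linear symmetry of the Maxwell action. Also, $J_a$ is the derivative of (8) with respect to $A_a$ at fixed $F$. A ghost completion of (8) is

$$L=L^{\rm cl}-f_{abc}A_{a\mu}u_b\,\partial^\mu\tilde u_c-X_{ab\mu}u_a\,\partial^\mu\tilde u_b . \tag{11}$$

It satisfies (5) with

$$s_1A_{b\mu}=u_a\,\delta_aA_{b\mu},\qquad s_1u_a=-\tfrac12f_{abc}u_bu_c,\qquad s_1\tilde u_a=0 . \tag{12}$$

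Indeed, $sL^{\rm cl}\simeq-\mathcal E_b^\mu s_1A_{b\mu}$, the ghost term equals $\partial^\mu\tilde u_b\,s_1A_{b\mu}$, and $ss_1A_{b\mu}=-\partial_\mu s_1u_b$.

Up to a pure gauge, a plane wave $\epsilon\,e^{ipx}$ with $p=\lambda\tilde\lambda\ne0$ is described by $z=(z^+,z^-)\in\mathbb C^N\oplus\mathbb C^N$:

$$\epsilon(z)=z^+\frac{\lambda\tilde\eta}{[\tilde\lambda\tilde\eta]}+z^-\frac{\eta\tilde\lambda}{\langle\lambda\eta\rangle}, \tag{13}$$

where $\eta,\tilde\eta$ are reference spinors. The field strengths are $F^+\propto z^+\lambda\lambda$ and $F^-\propto z^-\tilde\lambda\tilde\lambda$. In colour space $x\cdot y$ denotes the bilinear product, while orthogonality refers to the hermitian one.

The symmetry $\delta_a$ acts on plane waves by $z\mapsto i\rho_a(\lambda,\tilde\lambda)z$. We call the $2N\times2N$ matrices $\rho_a$ the *charges*. Their entries become polynomials after multiplication by any $\lambda_\alpha\lambda_\beta$, respectively any $\tilde\lambda_\alpha\tilde\lambda_\beta$, so they are polynomials. The diagonal blocks are polynomials in $p$. The block from $z^+$ to $z^-$ has $\deg\lambda-\deg\tilde\lambda=4$, and the other off-diagonal block has the opposite weight. Moreover

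$$\rho_a(0)=t_a\oplus t_a,\qquad (t_a)_{bc}=-if_{abc}.$$

We write $M_a(p)=M_a^\nu p_\nu$ for the part of the $z^+$ block which is linear in $p$.

Now evaluate $\partial\cdot J_a=\mathcal E_b\cdot\delta_aA_b$ on a wave with momentum $p$ and a second, transverse wave with momentum $-p+\tau q$, where $q$ is arbitrary. The term linear in $\tau$ gives the value of the current on two waves with opposite momenta:

$$J_a^\mu(1,2)=2p^\mu\;\epsilon_2\cdot\epsilon(\rho_az_1). \tag{14}$$

If the second wave has spinors $(-\lambda,\tilde\lambda)$, then $\epsilon_2\cdot\epsilon_1=\beta(z_2,z_1):=\frac12(z_2^+\cdot z_1^-+z_2^-\cdot z_1^+)$. Exchanging the two waves in (14) gives

$$\beta\bigl(\rho_a(-\lambda,\tilde\lambda)z_2,z_1\bigr)=-\beta\bigl(z_2,\rho_a(\lambda,\tilde\lambda)z_1\bigr). \tag{15}$$

The *amplitude* $V(z_1,\dots,z_n)$ of a cocycle is the multilinear value of its ghost-free part of degree $n$ on $n$ waves (13) with total momentum zero. It vanishes for divergences and coboundaries. By first order gauge invariance it does not depend on the reference spinors.

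Consider three waves with a common $\tilde\lambda$ and

$$\lambda_1=\lambda,\qquad\lambda_2=-\lambda-\tau\mu,\qquad\lambda_3=\tau\mu,\qquad\langle\lambda\mu\rangle\ne0 .$$

Let $z_3^+$ be the $b$-th unit vector and $z_3^-=0$. The potential of the third wave is $O(\tau)$ and its field strength is $O(\tau^2)$. The leading term of $V$ is therefore $\epsilon_3\cdot J_b$, and (14) gives

$$V=\tau\langle\lambda\mu\rangle\,\beta\bigl(z_2,U_b(\tau)z_1\bigr),\qquad U_b(\tau)=\rho_b(\lambda,\tilde\lambda)+\tau Y_b+O(\tau^2), \tag{16}$$

with some matrices $Y_b$.

Suppose that all amplitudes vanish. Then $\rho_b=0$ by (16). Hence $f=0$, and the $j_b$ are trivial in $C^3_2$ by (14) and (C). The class is thus represented by some $I$ alone. The kernels of $I$ vanish on $\mathcal V_n$, so $I$ is a divergence by (A). This proves:

**(F)** A class in $H^0_n$, $n\ge3$, is determined by its amplitude.

Consequently every coupling which is gauge invariant at first order is equivalent to (11). Since its ghost-free part is real, we may replace $f,j,I$ by their real parts. If we then take the second wave in (14) to be the complex conjugate of the first, we find that $\rho_a(\lambda,\bar\lambda)$ is hermitian. In particular the $M_a^\nu$ are hermitian.

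### 3.3 Second Order Gauge Invariance

By (12) the ghost-free part of $\iota_as_1L$ is $\delta_aL^{\rm cl}$. Combining (D), (E) and (F), we see that *second order gauge invariance is equivalent to*

$$\sum_{i=1}^nV(z_1,\dots,\rho_az_i,\dots,z_n)=0\qquad\text{for all }a\text{ and }n. \tag{17}$$

This is Weinberg's conservation of charge [12], for charges which depend on the momentum. The condition is quadratic in $L$, since $V$ determines the charges.

We insert the configuration of (16). On the third wave, the block of $\rho_a$ from $z^+$ to $z^-$ is $O(\tau^4)$, while the amplitude with $z_3^-$ is $O(\tau^{-1})$ by (13). So this block contributes $O(\tau^3)$. We use (15) on the second wave, divide by $\tau\langle\lambda\mu\rangle$, and obtain

$$U_b\,\rho_a(\lambda,\tilde\lambda)-\rho_a(\lambda+\tau\mu,\tilde\lambda)\,U_b+\bigl(t_a+\tau M_a(\mu\tilde\lambda)\bigr)_{cb}\,U_c=O(\tau^2). \tag{18}$$

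At $\tau=0$ this reads

$$[\rho_a,\rho_b]=if_{abc}\,\rho_c . \tag{19}$$

The constant term of (19) is the *Jacobi identity*. So $f$ makes $\mathbb R^N$ into a Lie algebra $\mathfrak g$ with an invariant positive scalar product. It is the orthogonal sum of a compact semisimple algebra $\mathfrak s$ and its centre $\mathfrak z$. We choose the colour basis accordingly.

For $\tilde\lambda=\bar\lambda$, equation (19) defines a unitary representation of $\mathfrak s$ of dimension $2N$. Up to equivalence there are only finitely many of these. For $a$ in $\mathfrak s$ the polynomial $\rho_a(\lambda,\bar\lambda)$ is therefore bounded, hence constant, and $M_a=0$. For central $a$, the $\rho_a$ then commute with each other and with all $t_b$. In particular $M_a$ preserves $\mathfrak z_{\mathbb C}$, the common kernel of the $t_b$.

For central $a$ and $b$, the term of order $\tau$ in (18) is

$$[Y_b,\rho_a]-(\mu\cdot\partial_\lambda\rho_a)\,\rho_b+M_a(\mu\tilde\lambda)_{cb}\,\rho_c=0 , \tag{20}$$

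where only central $c$ contribute. Put $\tilde\lambda=\bar\lambda$, and choose a small open set on which the number of distinct joint eigenvalues of the central charges is maximal. On this set each joint eigenvalue $r=(r_a)\in\mathfrak z$ and its spectral projection are real analytic. We multiply (20) by the projection and take the trace. The unknown $Y_b$ drops out. The result and its complex conjugate are

$$M_a(\mu\tilde\lambda)^T\,r=(\mu\cdot\partial_\lambda r_a)\,r,\qquad M_a(\lambda\tilde\mu)\,r=(\tilde\mu\cdot\partial_{\tilde\lambda}r_a)\,r . \tag{21}$$

If $r$ is not identically zero, we continue it to independent $\lambda,\tilde\lambda$ near a point where $r\neq0$. By (21), $\mu\cdot\partial_\lambda r_a$ is an eigenvalue of a matrix which does not depend on $\lambda$. So $r$ is affine in $\lambda$, and in the same way it is affine in $\tilde\lambda$. The rescaling $(\lambda,\tilde\lambda)\to(c\lambda,c^{-1}\tilde\lambda)$ only conjugates the charges, so it leaves $r$ invariant. Hence $r=r_0+\xi(p)$ with $r_0\in\mathfrak z$ and a real linear map $\xi:\mathbb R^4\to\mathfrak z$.

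Now $\mathrm{tr}\,\rho_a^2=\sum r_a^2$, summed with multiplicities, is an identity of polynomials. Since $\rho_a(0)=0$, all $r_0$ vanish. The squared norm of the hermitian matrix $\rho_a(\lambda,\bar\lambda)$ is then homogeneous of degree four, so $\rho_a$ is homogeneous of degree two. This excludes the off-diagonal blocks and all higher powers of $p$. Together with (15) we have, for every $a$,

$$\rho_a=\bigl(t_a+M_a(p)\bigr)\oplus\bigl(t_a+M_a(p)^T\bigr). \tag{22}$$

These charges are produced by

$$j_a^\mu=2(M_a^\nu)_{bc}\,F_b^{-\mu\sigma}F^+_{c\,\nu\sigma},\qquad X_{ab\mu}=(M_a^\nu)_{bc}F^+_{c\,\nu\mu}+(M_a^\nu)_{cb}F^-_{c\,\nu\mu}. \tag{23}$$

Equation (9) holds because $F^{-\mu\sigma}F^{+\nu}{}_\sigma$ is symmetric in $\mu,\nu$ and $\partial_\mu F^{\pm\mu\sigma}=\frac12\mathcal E^\sigma$. By (14) and (C), the original current differs from (23) by a trivial one, whose coupling can be absorbed in $I$. Thus *every current coupling with derivatives of the field strength is either removable or obstructed.*

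### 3.4 Analysis of the Current Couplings

Each $\rho_a$ is now homogeneous, and the three terms of (8) have dimensions four, five and at least six. So (17) must hold for each term separately. It remains to find the admissible $M_a$.

Let $\xi_\ell$ be the distinct linear maps found above, with $\xi_0=0$ if it occurs. Then

$$M_a(p)=\sum_\ell\xi_\ell(p)_a\,\Pi_\ell(p). \tag{24}$$

By Lagrange interpolation the spectral projections $\Pi_\ell$ are rational in $p$. So (24) and the projector relations hold for general complex null $p$. For $p=\lambda\tilde\lambda$ the equations (21) become, after renaming the spinors,

$$\Pi_\ell(p)^T\xi_\ell(\mu\tilde\lambda)=\xi_\ell(\mu\tilde\lambda),\qquad\Pi_\ell(p)\,\xi_\ell(\lambda\tilde\mu)=\xi_\ell(\lambda\tilde\mu). \tag{25}$$

It follows that $\xi_m(\mu\tilde\lambda)\cdot\xi_\ell(\lambda\tilde\mu)=0$ for $m\ne\ell$. So the images of the $\xi_\ell$ are mutually orthogonal.

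Write $M_x=x_aM_a$. For a real vector $x\ne0$ in the image of $\xi_\ell$ we have $x\cdot\xi_\ell(p)=k\cdot p$ with a real $k\ne0$. Then

$$(k\cdot p)\,\Pi_\ell(p)=M_x(p)\quad\text{is linear in }p. \tag{26}$$

Next we compute the amplitude of $A_a\cdot j_a$ for three waves with a common $\tilde\lambda$. The field $F^-$ of a wave does not depend on its $\lambda$. By (14), the current (23) on $z_i^+$ and $z_j^-$ therefore equals $p_i^\mu\,z_j^-\cdot M_a(p_i)z_i^+$. Its product with a polarization of type $z^-$ vanishes. The only non-zero amplitudes are thus, up to permutations,

$$V=\tfrac12\langle\lambda_1\lambda_2\rangle\;z_3^-\cdot\bigl(M_y(p_1)x-M_x(p_2)y\bigr),\qquad x=z_1^+,\quad y=z_2^+ .$$

Take $x\in\mathrm{ran}\,\Pi_\ell(p_1)$ and $y\in\mathrm{ran}\,\Pi_m(p_2)$. Then (17) for this amplitude says that

$$v=\bigl(y\cdot\xi_\ell(p_1)\bigr)x-\bigl(x\cdot\xi_m(p_2)\bigr)y\quad\text{satisfies}\quad M_a(p_1+p_2)v=\bigl(\xi_\ell(p_1)+\xi_m(p_2)\bigr)_a\,v . \tag{27}$$

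The other component of $\mathcal V_3$ gives the complex conjugate condition. We now fix $\ell\ne0$, drop this index and distinguish three cases.

*The rank of $\xi$ is at least two.* Then (26) holds for two independent real vectors $k,k'$. The polynomial $k\cdot p\in\mathcal B_1$ is irreducible unless $k$ is null, and in that case each of its two factors determines the direction of $k$. So $k\cdot p$ and $k'\cdot p$ are coprime. Hence $\Pi$ is a polynomial of degree zero, that is, constant.

*The rank is one and $k$ is not timelike.* On the real cone $\|M_x(p)\|\le|k\cdot p|$. If $k$ is spacelike, $M_x$ vanishes on the null vectors orthogonal to $k$, and these span $k^\perp$. If $k$ is null, the restriction of $M_x$ to the section $k\cdot p=1$ of the cone is a bounded polynomial in the two transverse components. In both cases $\Pi$ is constant.

*The rank is one and $k$ is timelike.* Write $\xi(p)=(k\cdot p)e$ with a unit vector $e$. By (25), $e$ lies in the range of every $\Pi(p)$. We take $m=\ell$ and $x=e$ in (27) and find $y\in\mathrm{ran}\,\Pi(p_1+p_2)$. So the range of $\Pi(\lambda\tilde\lambda)$ does not depend on $\lambda$.

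In a rest frame of $k$, (26) allows us to write

$$\hat\Pi(p):=p^0\,\Pi(p)=p^0\bigl(\tfrac12+\Gamma_0\bigr)-\vec p\cdot\vec\Gamma$$

with hermitian matrices $\Gamma_0,\Gamma_i$. The equation $\Pi^2=\Pi$ gives

$$\{\Gamma_0,\Gamma_i\}=0,\qquad\{\Gamma_i,\Gamma_j\}=2\delta_{ij}\bigl(\tfrac14-\Gamma_0^2\bigr). \tag{28}$$

The statement about the range gives $\hat\Pi(p)\hat\Pi(q)=p^0\hat\Pi(q)$ whenever $p$ and $q$ have a common $\tilde\lambda$. This applies to $p=(1,0,0,1)$ and $q=(0,1,-i,0)$, and yields

$$(\Gamma_0-\Gamma_3)(\Gamma_1-i\Gamma_2)=\tfrac12(\Gamma_1-i\Gamma_2).$$

The hermitian part is $-i(\Gamma_0-\Gamma_3)\Gamma_2=\frac12\Gamma_1$. The same holds in every rotated frame. A rotation by $\pi$ about the first axis reverses only the term with $\Gamma_0$. Hence

$$\Gamma_0\Gamma_i=0,\qquad\Gamma_2\Gamma_3=\tfrac i2\Gamma_1\quad\text{and cyclic}.$$

On $Z=\ker\Gamma_0$ the matrices $2\Gamma_i$ satisfy the Pauli relations. So $Z=W\otimes\mathbb C^2$ with $2\Gamma_i=1\otimes\sigma_i$. On $Z^\perp$ we have $\Gamma_i=0$ and $\Gamma_0^2=\frac14$.

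In all three cases we have found

$$\Pi(p)=P_{\mathfrak h}\;\oplus\;1_W\otimes\tfrac12\Bigl(1-\frac{\vec p\cdot\vec\sigma}{p^0}\Bigr). \tag{29}$$

Here $P_{\mathfrak h}$ is the orthogonal projection on a fixed subspace $\mathfrak h$, and the second summand can occur only in the third case. By (25), $\mathfrak h$ contains the image of $\xi$.

Since $\Pi$ commutes with the $t_a$, the space $\mathfrak h$ is an ideal of $\mathfrak g_{\mathbb C}$. The simple ideals are inequivalent irreducible representations, so by Schur's lemma the $\Gamma_i$ are scalars on each of them. By (28) these scalars vanish. Hence $Z\subset\mathfrak z_{\mathbb C}$.

Finally, the range of (29) is spanned by $\mathfrak h$ and the vectors $w\otimes(\tilde\lambda_2,-\tilde\lambda_1)$, with $\tilde\lambda$ taken in the rest frame of $k$. For real $p$ the ranges for different $\ell$ are orthogonal. The scalar products in question are polynomials in $\tilde\lambda$ and its complex conjugate, so all their coefficients vanish. Therefore the spaces $\mathfrak h_\ell\oplus Z_\ell$, $\ell\neq0$, are mutually orthogonal.

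Conversely, assume the Jacobi identity, and let $M_a$ be given by (24) and (29) with the properties just found. Put $\Pi_0=1-\sum_{\ell\neq0}\Pi_\ell$. We check (17) for the first two terms of (8).

For $a$ in $\mathfrak s$, $\delta_a$ is a colour rotation. It leaves the Yang-Mills term invariant. It also leaves the current coupling invariant, because $j_b$ is non-zero only for central $b$ and $M_b$ commutes with $t_a$.

For central $a$, the charge preserves the centre and acts on each simple ideal as a number linear in $p$, the same for both helicities. So the Yang-Mills amplitude satisfies (17) by momentum conservation. For the current coupling we need (27). If $\ell\ne m$, then $v=0$ by orthogonality, and $v=0$ also for $\ell=m=0$. If $\ell=m\neq0$, then $v$ is a combination of $x$ and $y$. Both lie in $\mathrm{ran}\,\Pi_\ell(p_1+p_2)$, since this range depends only on $\tilde\lambda$. So (27) holds.

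For the third term, (17) means by (A) that $\delta_aI$ is a divergence in $\mathcal I$.

### 3.5 The General Coupling

Let $\mathfrak g=\mathbb R^N$ be a Lie algebra with totally antisymmetric structure constants and centre $\mathfrak z$. By a *sector* we mean a complex ideal $\mathfrak h\subset\mathfrak g_{\mathbb C}$, a non-zero real linear map $\xi:\mathbb R^4\to\mathfrak h\cap\mathfrak z$, and a subspace $Z\subset\mathfrak z_{\mathbb C}$ orthogonal to $\mathfrak h$. We allow $Z\ne0$ only if $\xi(p)=(k\cdot p)e$ with $k$ timelike, and then $Z$ carries a unitary identification with $W\otimes\mathbb C^2$. The projection $\Pi(p)$ of the sector is (29), with the second summand written in a rest frame of $k$. Our results can now be collected.

**Theorem.** *A coupling $T_1=igL$ in the sense of section 2.1 is gauge invariant at first and second order if and only if, up to a divergence and a coboundary,*

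$$L=f_{abc}\Bigl\{\tfrac12A_{a\mu}A_{b\nu}F_c^{\nu\mu}-A_{a\mu}u_b\partial^\mu\tilde u_c\Bigr\}+A_{a\mu}j_a^\mu-X_{ab\mu}u_a\partial^\mu\tilde u_b+I,$$

*where:*

1. *The $f_{abc}$ are real, totally antisymmetric and satisfy the Jacobi identity.*
2. *$j$ and $X$ are given by (23), with $M_a(p)=\sum_\ell\xi_\ell(p)_a\Pi_\ell(p)$. The sum runs over a possibly empty set of sectors whose spaces $\mathfrak h_\ell\oplus Z_\ell$ are mutually orthogonal.*
3. *$I\in\mathcal I$ is real and at least trilinear. It changes by a divergence in $\mathcal I$ under each of the real transformations given by $\delta_aF_b^+=f_{abc}F_c^++(M_a^\nu)_{bc}\,\partial_\nu F_c^+$.*

*The constants $f_{abc}$ and $M_a^\nu$, and $I$ modulo divergences, are uniquely determined by $L$.*

Uniqueness follows from (16), (22) and (A). We note four consequences.

If $L$ has dimension at most four, then $M=0$ and $I$ is trivial. This is the theorem of [1], with the Lorentz invariance of the coupling now a conclusion.

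If $L$ is Lorentz invariant, its ghost-free monomials have even dimension, so $M=0$. If $\mathfrak g$ is semisimple there are no sectors, so $M=0$ without any symmetry assumption. In both cases only the Yang-Mills coupling and colour invariant polynomials in the field strengths remain.

No choice of colours and of additional vertices allows one to gauge a non-trivial translation invariant current of higher order, such as the zilch.

Different sectors do not interact. Indeed, for waves which are eigenvectors of the central charges, (17) requires $\sum_i\xi_{\ell_i}(p_i)=0$. For general momenta this forces all $\ell_i$ to be equal. This resembles the decoupling of different gravitons [17].

## 4 Completion of the New Couplings

Consider a sector with $Z=0$ in which $\mathfrak h$ is closed under complex conjugation. It is the first order of one of Brandt's models [9], namely the Yang-Mills action of $\mathfrak h\cap\mathfrak g$ in the metric with vierbein $\delta^\nu_\mu+g\,\xi_a^\nu A_{a\mu}$, where $\xi(p)_a=\xi_a^\nu p_\nu$. For such sectors all the $M_a^\nu$ commute. For $Z\ne0$ they do not, so no rotation of colours and no duality rotation reduces these sectors to Brandt's. We now show that they too belong to exactly invariant classical theories.

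Take $N=3$ and $f=0$. Let $\mathfrak h$ be spanned by the third colour $e_3$, let $\xi(p)=p^0e_3$, and let $Z=\mathbb C^2$ be spanned by the first two colours. Write $\vec\Phi$ for the doublet $\vec E_b+i\vec B_b$, $b=1,2$, and $\psi=\vec\sigma\cdot\vec\Phi$. The Maxwell equations imply $\sigma^\mu\partial_\mu\psi=0$, so $\psi^\dagger\sigma^\mu\psi$ is conserved. On a plane wave with real momentum,

$$\tfrac14\psi^\dagger\psi=\tfrac12\vec\Phi^\dagger\,\Pi(p)\,\vec\Phi ,$$

which is the energy density of the modes selected by $\Pi$. By (14), the current in (1) therefore has the same charge as (23). Their difference is trivial and contains no derivatives of $F$, so it vanishes. Thus $L^{\rm cl}$ is the coupling (1).

Now put

$$\theta_\mu=\delta_\mu^0+gA_{3\mu},\qquad h=\theta\otimes\theta-d\vec x^{\,2},\qquad R=\theta_0\,(1-\sigma_i\theta_i)^{-1}.$$

We introduce auxiliary fields $\vec D_b$, $b=1,2$, and from now on set $\vec\Phi=\vec D+i\vec B$ and $\psi=\vec\sigma\cdot\vec\Phi$. The Lagrangian is

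$$\mathcal L=-\tfrac14\sqrt{-h}\,h^{\mu\rho}h^{\nu\sigma}F_{3\mu\nu}F_{3\rho\sigma}+\vec D_b\cdot\vec E_b-\tfrac12\vec\Phi^\dagger\vec\Phi-\tfrac14\psi^\dagger(R-1)\psi . \tag{30}$$

Eliminating $\vec D_b$ gives the Maxwell Lagrangian, plus $g$ times (1), plus local terms of higher order. The gauge symmetries of the first two photons are manifest. The third acts on $A_3$ by

$$\delta\theta_\mu=\varepsilon\,\partial_t\theta_\mu+\theta_0\,\partial_\mu\varepsilon , \tag{31}$$

with an arbitrary function $\varepsilon(x)$. This is the Lie derivative along $\varepsilon\partial_t$, and it acts in the same way on $h$ and $F_3$. So the first term of (30) is invariant up to a divergence, as in [9].

The other terms are in Hamiltonian form. The momentum conjugate to $\vec A_b$ is $-\vec D_b$, and $A_b^0$ multiplies $\nabla\cdot\vec D_b$, which Poisson commutes with $\psi$. The canonical brackets give

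$$\{\psi(\vec x),\psi^\dagger(\vec y)\}=-4\,\vec\sigma\cdot\nabla\delta(\vec x-\vec y),\qquad\{\psi,\psi\}=0 .$$

Write $H[R]=\frac14\int\psi^\dagger R\psi\,d^3x$. The Hamiltonian is $H[R]+H'$, with $H'=\frac12\int\vec\Phi^\dagger\vec\Phi\,d^3x-H[1]$. Using $\vec\sigma\cdot\nabla\psi=\nabla\cdot\vec D+i\vec\sigma\cdot(\nabla\times\vec\Phi)$ we obtain

$$\{\psi,H'\}=\nabla\cdot\vec D,\qquad\{H[R],H[\varepsilon R]\}=-H\bigl[R(\vec\sigma\cdot\nabla\varepsilon)R\bigr].$$

We combine (31) with the canonical transformation generated by $H[\varepsilon R]$. The variation of $H'$ is proportional to $\nabla\cdot\vec D_b$ and is cancelled by a variation of $A_b^0$. The remaining variation of the action is

$$\int dt\;H\bigl[\partial_t(\varepsilon R)+R(\vec\sigma\cdot\nabla\varepsilon)R-\delta R\bigr]. \tag{32}$$

From (31) we have $\delta R^{-1}=\varepsilon\,\partial_tR^{-1}-(\partial_t\varepsilon)R^{-1}-\vec\sigma\cdot\nabla\varepsilon$. So (32) vanishes, and the action of (30) is exactly gauge invariant.

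The same calculation applies to several doublets, with Brandt's Yang-Mills action in place of the first term, and the actions of different sectors can be added. Hence every coupling of the theorem with $I=0$, and with all $\mathfrak h_\ell$ and $Z_\ell$ closed under complex conjugation, extends to all orders classically. The other positions of these subspaces differ from such a case by a unitary duality rotation of the central fields orthogonal to the images of the $\xi_\ell$. We have not examined loop anomalies beyond second order, nor couplings which depend explicitly on $x$.
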